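# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR SPECTRAL TESTS ON MULTIVARIATE TIME SERIES

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorem of Yajima and Matsuda that their statistic for testing constraints on the spectral density matrix of a Gaussian time series is asymptotically normal under the null hypothesis. In each smoothing window, the series is compared with white noise multiplied by a constant matrix, and one Gaussian inequality controls the error. The statistic then reduces to a quadratic form in independent and identically distributed vectors, which is handled by Lyapunov's theorem. No cumulant expansions are needed. The assumptions are somewhat weaker than the original ones, and the results on fixed and local alternatives follow in a few lines.

**1. Introduction.** Many questions about the components of a stationary vector series concern the shape of its spectral density matrix. Independence places zeros in this matrix, conditional independence places zeros in its inverse (see, e.g., Dahlhaus [2] and Matsuda [11]), and separability makes it a scalar multiple of a fixed matrix (see Matsuda and Yajima [12]). Yajima and Matsuda [14] test all such constraints with one statistic, a sum over frequencies of a divergence between a smoothed periodogram and its constrained version.

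Their main result, Theorem 1 of [14], gives the limiting null distribution. Its proof rests on eleven lemmas, three of which draw on [12]. They supply covariance bounds for discrete Fourier transforms, a uniform rate of convergence, a sixth-order cumulant calculation for cubic terms and bounds on the cumulants of every order of the quadratic terms.

Here we prove the theorem with three short lemmas. Let $f$ be the spectral density matrix of $\mathbf Z_s$, put $\Phi=f^{1/2}$, and let $\varepsilon_s$ be the white noise obtained by filtering $\mathbf Z_s$ with $\Phi^{-1}$. For a fixed Fourier frequency $\lambda_t$, the difference $\mathbf Z_s-\Phi(\lambda_t)\varepsilon_s$ is a stationary series whose spectral density vanishes at $\lambda_t$. The usual bias bound therefore shows that its Fourier transform is small, on average, over the smoothing window. For the smoothed periodogram $\hat f_t$, this leads to

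$$(1)\qquad \hat f_t=f(\lambda_t)+\Phi(\lambda_t)S_t\Phi(\lambda_t)+\text{bias}+\text{negligible error},$$

where $S_t$ is the centered smoothed periodogram of the noise. Away from the frequencies $0$ and $\pi$, $S_t$ is a moving average of i.i.d. vectors with identity covariance.

The ingredients are classical. Comparison with white noise is Bartlett's device (see Brockwell and Davis [1], Section 10.3). It is used frequency by frequency in [14] and in Loubaton, Rosuel and Vallet [10]. A close relative of (1) is the representation of a normalized smoothed periodogram as a Wishart matrix plus an error, obtained by Loubaton and Rosuel [9] for high-dimensional series with independent components. Our Lemma 1 is a form of Gaussian decoupling (see de la Peña and Giné [4], Section 4.2). Lemma 3 is a central limit theorem for quadratic forms of the kind studied by de Jong [3]. We prove it by Bernstein's blocking, as Hoeffding and Robbins [7] did for $m$-dependent variables.

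For statistics based on integrated squared distances, related limit theorems are due to Paparoditis [13], Eichler [6] and Dette and Paparoditis [5]. Eichler's theory covers non-Gaussian series under summability conditions on the cumulants of all orders. For Gaussian series, these conditions ask more than two continuous derivatives of $f$. They are restated by Jentsch and Pauly [8], Section 2.1, where the bandwidth range that we use also appears.

The savings over [14] come from three sources. First, one moment inequality and one bias bound replace the study of the joint moments of the Fourier transforms of $\mathbf Z_s$. Second, the cubic Taylor remainder is negligible in absolute value, so neither cancellation in it nor a uniform rate is required. Finally, because $\Phi$ is frozen in each window, the limiting mean and variance reduce to traces of a single symmetric operator and its square.

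Section 2 recalls the statistic, and Section 3 states the theorems. Section 4 recovers the constants in the examples of [14]. The theorems are proved in Section 5 and the lemmas in Section 6. No result of [12] or [14] is used in these proofs.

**2. Null hypotheses and test statistics.** Let $\mathbf Z_s$ be a real $r$-dimensional stationary series with mean zero and $E\mathbf Z_{s+h}\mathbf Z_s'=\int_{-\pi}^{\pi}e^{-ih\omega}f(\omega)\,d\omega$. Given an $r\times r$ matrix function $g$, the null hypothesis states that, for some $\theta_0\in\mathbb R^v$,

$$(2)\qquad f(\lambda)=g(\theta_0,f(\lambda)),\qquad 0\le\lambda\le\pi .$$

The case $v=0$ is allowed.

Put $\lambda_j=2\pi j/n$. A subscript $t$ on a function of frequency means evaluation at $\lambda_t$, and $*$ denotes the conjugate transpose. For an even integer $m$ and a function $u$ vanishing outside $[-1/2,1/2]$, set

$$W_j=\frac1{\sqrt{2\pi n}}\sum_{s=1}^n\mathbf Z_se^{is\lambda_j},\qquad w_j=\frac{u(j/m)}{\sum_k u(k/m)},\qquad \hat f_t=\sum_{|j|\le m/2}w_jW_{t+j}W_{t+j}^* .$$

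The statistic of [14] is

$$T_n=\sum_{t=1}^{[n/2]}K\big(\hat f_t\,g(\hat\theta_n,\hat f_t)^{-1}\big).$$

Here $\hat\theta_n$ estimates $\theta_0$, and $K$ is a nonnegative function on the matrices similar to positive definite ones, vanishing only at the identity $I_r$. An example is $K(A)=\operatorname{tr}A-\log\det A-r$.

As in [14], it is understood that $y\,g(\theta,y)^{-1}$ lies in the domain of $K$ for admissible $\theta$ and Hermitian $y$ near the limiting values of $\hat\theta_n$ and $\hat f_t$. This is automatic when $g$ takes Hermitian values there. The definition of $T_n$ outside such a neighborhood plays no role.

**3. Theorems.** We work under the following conditions:

(A1) the series $\mathbf Z_s$ is Gaussian;

(A2) $f$ is positive definite at every frequency;

(A3) $f$ is of class $C^2$ as a $2\pi$-periodic function;

(A4) $m^2/n\to\infty$ and $m^9/n^7\to0$, and $u$ is even, positive and $C^1$ on $[-1/2,1/2]$;

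(A5) $g$ is of class $C^2$;

(A6) $K(A)=\frac12\operatorname{tr}[(A-I_r)^2]+O(|A-I_r|^3)$ as $A\to I_r$.

Here $|\cdot|$ is the Euclidean norm of a vector or matrix. Put $\delta_n=(mn)^{-1/4}$ and

$$\Psi(z)=\frac{\int u(x)u(x+z)\,dx}{(\int u(x)\,dx)^2},\qquad C_u=\frac12\Psi(0),\qquad D_u=\frac12\int_{-1}^1\Psi(z)^2\,dz .$$

These are the constants $C_u$ and $D_u$ of [14]. Under (2), let $f^{\alpha\beta}$ denote the entries of $f^{-1}$, and let $G_{\alpha\beta}(\lambda)$ be the matrix $\partial g^{-1}/\partial y_{\alpha\beta}$ at $(\theta_0,f(\lambda))$. Suppressing $\lambda$, define

$$\mu_{\alpha\beta\gamma\nu}=\tfrac12\big\{\operatorname{tr}[fG_{\alpha\beta}fG_{\gamma\nu}]+[G_{\alpha\beta}]_{\nu\gamma}+[G_{\gamma\nu}]_{\beta\alpha}+f^{\beta\gamma}f^{\nu\alpha}\big\}.$$

THEOREM 1. *Assume* (A1)–(A6) *and* (2), *and let $\hat\theta_n-\theta_0=o_p(\delta_n)$. Then $(m/n)^{1/2}\{T_n-(n/m)\eta\}$ converges in distribution to $N(0,\sigma^2)$, where, with all indices summed from $1$ to $r$,*

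$$\eta=\frac{C_u}{\pi}\int_0^\pi\sum\mu_{\alpha\beta\gamma\nu}f_{\alpha\nu}f_{\gamma\beta}\,d\lambda,$$

$$\sigma^2=\frac{D_u}{\pi}\int_0^\pi\sum\mu_{\alpha\beta\gamma\nu}\overline{\mu_{\alpha'\beta'\gamma'\nu'}}\,\big(f_{\alpha\alpha'}f_{\beta'\beta}f_{\gamma\gamma'}f_{\nu'\nu}+f_{\alpha\gamma'}f_{\nu'\beta}f_{\gamma\alpha'}f_{\beta'\nu}\big)\,d\lambda .$$

The proof produces these constants in a shorter form. Let $\mathbb H$ be the real space of Hermitian $r\times r$ matrices with inner product $\langle x,\tilde x\rangle=\operatorname{tr}(x\tilde x)$, and write $\operatorname{Tr}$ for the trace of an operator on $\mathbb H$. For $z=(\rho,x)\in\mathbb R^v\times\mathbb H$, put

$$L_\lambda(z)=\Big(x-\sum_i\rho_i\frac{\partial g}{\partial\theta_i}-\sum_{\alpha,\beta}x_{\alpha\beta}\frac{\partial g}{\partial y_{\alpha\beta}}\Big)f(\lambda)^{-1},\qquad q_\lambda(z,\tilde z)=\frac12\operatorname{tr}[L_\lambda(z)L_\lambda(\tilde z)],$$

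with derivatives taken at $(\theta_0,f(\lambda))$. Let $\Phi=\Phi(\lambda)$ be the positive definite square root of $f(\lambda)$. Define the symmetric operator $B(\lambda)$ on $\mathbb H$ by

$$(3)\qquad \langle x,B(\lambda)\tilde x\rangle=q_\lambda\big((0,\Phi x\Phi),(0,\Phi\tilde x\Phi)\big).$$

The right-hand side is real, as noted after (7) below. We shall show that

$$(4)\qquad \eta=\frac{C_u}{\pi}\int_0^\pi\operatorname{Tr}B(\lambda)\,d\lambda,\qquad \sigma^2=\frac{2D_u}{\pi}\int_0^\pi\operatorname{Tr}[B(\lambda)^2]\,d\lambda .$$

The two results of [14] on alternatives take the following form.

THEOREM 2. *Assume* (A1)–(A5), *and let $K$ be continuous. Suppose that $\hat\theta_n\to\theta^*$ in probability and that $g(\theta^*,f(\lambda))$ is positive definite for every $\lambda$. Then, in probability,*

$$\frac{T_n}{n}\to\frac1{2\pi}\int_0^\pi K\big(f(\lambda)g(\theta^*,f(\lambda))^{-1}\big)\,d\lambda .$$

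*The limit is positive if the null hypothesis is false.*

THEOREM 3. *Assume* (A2)–(A6) *and* (2). *Suppose that the $n$th sample comes from a zero-mean stationary Gaussian series with spectral density $f+\delta_n\Delta$, where $\Delta$ is a periodic $C^2$ spectral density matrix, and that $\hat\theta_n-\theta_0=\delta_n\rho_0+o_p(\delta_n)$. Then $(m/n)^{1/2}\{T_n-(n/m)\eta\}$ converges in distribution to $N(\xi,\sigma^2)$, where*

$$\xi=\frac1{4\pi}\int_0^\pi\operatorname{tr}\big[L_\lambda(\rho_0,\Delta(\lambda))^2\big]\,d\lambda .$$

REMARK 1. We compare these statements with those of [14].

(i) Theorem 1 contains Theorem 1 of [14]. There, $g$ is $C^3$ and $\hat\theta_n-\theta_0=O_p(n^{-1/2})$, which is $o_p(\delta_n)$. Also, $K$ is $C^4$ with second differential $x\mapsto\operatorname{tr}(x^2)$ at its minimum $I_r$, which gives (A6). The span $m$ is of order $n^\beta$ with $1/2<\beta<3/4$, whereas (A4) allows $1/2<\beta<7/9$.

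(ii) The last condition is printed in [14] as $m=O(n^\beta)$, but it is used there as a lower bound too, and some lower bound is necessary. Take $r=1$, $f\equiv g\equiv1$, equal weights and $K(a)=(a-1)^2/2$, so that $\eta=1/4$. For constant $m$, the law of large numbers gives $T_n/n\to1/\{4(m+1)\}$, which differs from $\eta/m$.

(iii) The studentized statements of [14] follow by Slutsky's theorem when the limiting scale is positive. In their Theorem 3, the constants $\eta_n$ and $\sigma_n^2$ are computed at arguments within $O(\delta_n)$ of $(\theta_0,f)$. They therefore differ from $\eta$ and $\sigma^2$ by $O(\delta_n)=o((m/n)^{1/2})$.

**4. Examples.** Suppose that $g(\theta_0,\cdot)$ takes Hermitian values, and let $\dot g$ be its derivative at $f(\lambda)$. Then $\langle x,Bx\rangle=|Px|^2/2$, where

$$Px=x-\Phi^{-1}\dot g(\Phi x\Phi)\Phi^{-1}.$$

By (4), only the singular values of $P$ matter. We take equal weights, for which $C_u=1/2$ and $D_u=1/3$.

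EXAMPLE 1 (*Separability*). Let $r\ge2$, let $f$ be a scalar multiple of $\Sigma=(\sigma_{ab})$, and let $g(\Sigma,y)=r^{-1}(\sum_a y_{aa}/\sigma_{aa})\Sigma$. Then $Px=x-r^{-1}\langle H,x\rangle I_r$, where $H=\Sigma^{1/2}\operatorname{diag}(\sigma_{aa}^{-1})\Sigma^{1/2}$. We have $\operatorname{tr}H=r$ and $|H|^2=\tau$, where $\tau=\sum_{a,b}\sigma_{ab}^2/(\sigma_{aa}\sigma_{bb})$.

A plane containing $I_r$ and $H$ is invariant under $P$, and the singular values on it are $0$ and $(\tau/r)^{1/2}$. On its orthogonal complement, $P$ is the identity. Hence

$$\eta=\tfrac14(r^2-2+\tau/r),\qquad \sigma^2=\tfrac16(r^2-2+\tau^2/r^2).$$

EXAMPLE 2 (*Conditional independence and independence*). Let $\mathbb H_0$ consist of the Hermitian matrices that vanish at $M$ specified pairs of off-diagonal positions. The constrained estimator is determined by $g(y)^{-1}\in\mathbb H_0$ and $y-g(y)\perp\mathbb H_0$. Differentiation gives $x-Px\in\Phi\mathbb H_0\Phi$ and $Px\perp\Phi\mathbb H_0\Phi$. Thus $P$ is an orthogonal projection of rank $2M$, so $\eta=M/2$ and $\sigma^2=M/3$. Independence of all components is the case $M=(r^2-r)/2$.

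These values agree with Examples 1–3 of [14].

**5. Proofs of theorems.** Write $\|X\|_p=(E|X|^p)^{1/p}$. All bounds are uniform in $1\le t\le[n/2]$. Put $s_n=(n/m)^{1/2}$, and note that

$$s_n\to\infty,\qquad n\delta_n^2=s_n,\qquad n^{-1/2}\le\delta_n\le m^{-1/2}.$$

PROOF OF THEOREM 1. Let $S_t$ be the centered smoothed periodogram of the white noise constructed in Section 6. It has mean zero, and $S_t$ and $S_s$ are independent for $|t-s|>m$. By Lemma 2 and (A4),

$$(5)\qquad \begin{gathered}\hat f_t-f_t=\Phi_tS_t\Phi_t+b_t+R_t,\\ \|S_t\|_4=O(m^{-1/2}),\qquad b_t=o(\delta_n),\qquad \|R_t\|_4=o(n^{-1/2}),\end{gathered}$$

with $b_t$ nonrandom. Hence $\|\hat f_t-f_t\|_4=O(m^{-1/2})$ and

$$(6)\qquad E\max_t|\hat f_t-f_t|^4\le\sum_tE|\hat f_t-f_t|^4=O(n/m^2)\to0 .$$

Let $z=(\theta-\theta_0,\,y-f(\lambda))$. By (2) and (A5),

$$y\,g(\theta,y)^{-1}-I_r=\{y-g(\theta,y)\}g(\theta,y)^{-1}=L_\lambda(z)+O(|z|^2)$$

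for small $z$, uniformly in $\lambda\in[0,\pi]$. So (A6) gives

$$(7)\qquad K\big(y\,g(\theta,y)^{-1}\big)=q_\lambda(z,z)+O(|z|^3).$$

Since $K$ is real, (7) and polarization show that the form in (3) is real.

Put $z_t=(\hat\theta_n-\theta_0,\hat f_t-f_t)$. By (6), with probability tending to one, (7) applies to all the $z_t$. Moreover,

$$\sum_t|z_t|^2=O_p(s_n^2),\qquad \sum_t|z_t|^3=O_p(nm^{-3/2})=o_p(s_n),$$

because $m^2/n\to\infty$. Thus $T_n=\sum_tq_t(z_t,z_t)+o_p(s_n)$.

Next write $z_t=y_t+d_t+(0,R_t)$, where $y_t=(0,\Phi_tS_t\Phi_t)$ and $d_t=(\hat\theta_n-\theta_0,b_t)$. Since $\sum_t|R_t|^2=o_p(1)$, the Schwarz inequality shows that deleting $R_t$ changes $\sum_tq_t(z_t,z_t)$ by $o_p(s_n)$.

For nonrandom linear forms $\ell_t$ of norm at most one, the independence property of $S_t$ gives

$$E\Big|\sum_t\ell_t(S_t)\Big|^2\le(2m+1)\sum_t\|S_t\|_2^2=O(n).$$

In $\sum_tq_t(y_t,d_t)$, apply this to the part containing $b_t$ and to the coefficient of each coordinate of $\hat\theta_n-\theta_0$. The sum is then $O_p(n^{1/2}\delta_n)=O_p(s_n^{1/2})$. We conclude that

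$$(8)\qquad T_n=\sum_t\langle S_t,B_tS_t\rangle+\sum_tq_t(d_t,d_t)+o_p(s_n).$$

So far, we have used only $b_t=O(\delta_n)$ and $\hat\theta_n-\theta_0=O_p(\delta_n)$. In fact $\max_t|d_t|=o_p(\delta_n)$, so the second sum is $o_p(s_n)$. As $B(\lambda)$ is $C^1$, Lemma 3 gives the asserted limit with the constants (4).

It remains to write (4) in coordinates. If $J_{\alpha\beta}$ are the matrix units, then $L_\lambda(0,x)=\sum x_{\alpha\beta}(J_{\alpha\beta}f^{-1}+fG_{\alpha\beta})$, and multiplying out gives

$$q_\lambda\big((0,x),(0,\tilde x)\big)=\sum\mu_{\alpha\beta\gamma\nu}x_{\alpha\beta}\tilde x_{\gamma\nu}.$$

Let $X$ and $\tilde X$ be independent centered random elements of $\mathbb H$ with identity covariance, and put $Y=\Phi X\Phi$ and $\tilde Y=\Phi\tilde X\Phi$. The identity $E[\operatorname{tr}(xX)\operatorname{tr}(\tilde xX)]=\operatorname{tr}(x\tilde x)$ extends by linearity to complex matrices. Hence $EY_{\alpha\beta}Y_{\gamma\nu}=f_{\alpha\nu}f_{\gamma\beta}$ and $EY_{\alpha\beta}\overline{Y_{\alpha'\beta'}}=f_{\alpha\alpha'}f_{\beta'\beta}$. Since $\langle X,B\tilde X\rangle=\sum\mu_{\alpha\beta\gamma\nu}Y_{\alpha\beta}\tilde Y_{\gamma\nu}$, we get

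$$\operatorname{Tr}B=E\langle X,BX\rangle=\sum\mu_{\alpha\beta\gamma\nu}f_{\alpha\nu}f_{\gamma\beta},$$

$$\operatorname{Tr}(B^2)=E|\langle X,B\tilde X\rangle|^2=\sum\mu_{\alpha\beta\gamma\nu}\overline{\mu_{\alpha'\beta'\gamma'\nu'}}f_{\alpha\alpha'}f_{\beta'\beta}f_{\gamma\gamma'}f_{\nu'\nu}.$$

The two products in the stated formula for $\sigma^2$ contribute equally, because $\mu_{\alpha'\beta'\gamma'\nu'}=\mu_{\gamma'\nu'\alpha'\beta'}$. □

PROOF OF THEOREM 2. The bound (6) does not use the null hypothesis. By continuity and compactness, the summands of $T_n$ therefore differ from $K(f_t\,g(\theta^*,f_t)^{-1})$ by $o_p(1)$, uniformly in $t$. As in [14], what remains is a Riemann sum. The integrand is continuous and nonnegative, and it vanishes identically only if (2) holds with $\theta_0=\theta^*$. □

PROOF OF THEOREM 3. Apply Lemma 2 to $f+\delta_n\Delta$. Its square root is $\Phi+O(\delta_n)$ and is bounded in $C^2$, so the constants are uniform in $n$. The law of $(S_t)$ does not depend on the spectral density.

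Replacing this square root by $\Phi$ in the term containing $S_t$ costs $O(\delta_nm^{-1/2})=o(n^{-1/2})$ in $\|\cdot\|_4$. Thus (5) holds, except that now $b_t=\delta_n\Delta_t+o(\delta_n)$. So (8) holds with $d_t=\delta_n(\rho_0,\Delta_t)+o_p(\delta_n)$. Its second sum is $s_n\{\xi+o_p(1)\}$ by Riemann approximation, and Lemma 3 applies to the first. □

**6. Lemmas.** The square root is a smooth map on positive definite matrices, so $\Phi$ is $C^2$ and periodic. Also $\Phi(-\omega)=\overline{\Phi(\omega)}$, so the filter with transfer function $\Phi^{-1}$ is real. Let $\varepsilon_s$ be its output when applied to $\mathbf Z_s$. In terms of the spectral representation,

$$\varepsilon_s=\int_{-\pi}^{\pi}e^{-is\omega}\,d\zeta(\omega),\qquad \mathbf Z_s=\int_{-\pi}^{\pi}e^{-is\omega}\Phi(\omega)\,d\zeta(\omega),\qquad E\,d\zeta\,d\zeta^*=I_r\,d\omega .$$

The two series are jointly Gaussian, and the $\varepsilon_s$ are i.i.d. $N(0,2\pi I_r)$. Define $W_k^\varepsilon$ from $\varepsilon_s$ as $W_k$ was defined from $\mathbf Z_s$, and put

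$$X_k=W_k^\varepsilon(W_k^{\varepsilon})^*-I_r,\qquad S_t=\sum_kw_{k-t}X_k .$$

By the orthogonality of the Fourier basis, $EX_k=0$, and the $W_k^\varepsilon$ with $0\le k\le n/2$ are independent. Since $W^\varepsilon_{-k}=W^\varepsilon_{n-k}=\overline{W^\varepsilon_k}$, each $S_t$ is a function of the $W_k^\varepsilon$ with $0\le k\le n/2$ and $|k-t|\le m/2$. In particular, $S_t$ and $S_s$ are independent for $|t-s|>m$.

For $0<k<n/2$, the vector $W_k^\varepsilon$ is standard complex normal. Diagonalizing $x\in\mathbb H$ shows that $\langle x,X_k\rangle$ is a sum of independent centered unit exponential variables, weighted by the eigenvalues of $x$. Its variance is therefore $|x|^2$. Thus these $X_k$ are i.i.d. in $\mathbb H$, with identity covariance and finite moments.

LEMMA 1. *Let $U_j,V_j$ be finitely many centered complex variables whose real and imaginary parts are jointly Gaussian. Suppose that $E|\sum_jc_jU_j|^2\le\kappa^2\sum_j|c_j|^2$ for all complex $c_j$. Then, for $p\ge2$, the sum $\Gamma=\sum_jU_j\overline{V_j}$ satisfies*

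$$\|\Gamma-E\Gamma\|_p\le C_p\,\kappa\Big(\sum_jE|V_j|^2\Big)^{1/2},$$

*where $C_p$ depends only on $p$.*

PROOF. Let $(\tilde U,\tilde V,\tilde\Gamma)$ be an independent copy of $(U,V,\Gamma)$, and put $U^\pm=(U\pm\tilde U)/\sqrt2$ and $V^\pm=(V\pm\tilde V)/\sqrt2$. Then $(U^+,V^+)$ and $(U^-,V^-)$ are again independent copies of $(U,V)$, and

$$\Gamma-\tilde\Gamma=\sum_jU_j^+\overline{V_j^-}+\sum_jU_j^-\overline{V_j^+}.$$

Every centered complex Gaussian variable satisfies $\|\cdot\|_p\le a_p\|\cdot\|_2$, with $a_p$ depending only on $p$. Using Jensen's inequality, then conditioning on $V^-$, and then using Minkowski's inequality, we obtain

$$\|\Gamma-E\Gamma\|_p\le2\Big\|\sum_jU_j^+\overline{V_j^-}\Big\|_p\le2a_p\kappa\Big\|\sum_j|V_j|^2\Big\|_{p/2}^{1/2}\le2a_p^2\kappa\Big(\sum_jE|V_j|^2\Big)^{1/2}.\qquad\square$$

LEMMA 2. *Assume* (A1)–(A4). *Then $\hat f_t=f_t+\Phi_tS_t\Phi_t+b_t+R_t$, where $b_t=E\hat f_t-f_t$ and, for each $p\ge2$,*

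$$b_t=O(m^2/n^2),\qquad \|S_t\|_p=O(m^{-1/2}),\qquad \|R_t\|_p=O(m^{1/2}/n).$$

*The constants depend on $f$ only through a bound for the $C^2$ norm of $\Phi$.*

PROOF. We first record two facts about the discrete Fourier transform $U_k$ of a centered stationary series, possibly complex, with a periodic $C^2$ spectral density $\phi$.

Let $F_n(\omega)=\sin^2(n\omega/2)/\{2\pi n\sin^2(\omega/2)\}$ be the Fejér kernel. Then

$$(9)\qquad \sum_jw_jE\,U_{t+j}U_{t+j}^*=\sum_jw_j\int_{-\pi}^{\pi}F_n(\omega)\phi(\lambda_t+\lambda_j+\omega)\,d\omega=\phi(\lambda_t)+O(m^2/n^2).$$

Indeed, $w_j$ and $F_n$ are symmetric probability weights, so the linear term in Taylor's formula vanishes. The remainder is controlled by $|\lambda_j|\le\pi m/n$, $\omega^2F_n(\omega)\le\pi/(2n)$ and $1/n=O(m^2/n^2)$.

Next, for a scalar series, put $h_s=\sum_{|j|\le m/2}c_je^{is\lambda_{t+j}}$. Two applications of Parseval's identity give

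$$(10)\qquad E\Big|\sum_jc_jU_{t+j}\Big|^2=\frac1{2\pi n}\int_{-\pi}^{\pi}\Big|\sum_{s=1}^nh_se^{-is\omega}\Big|^2\phi(\omega)\,d\omega\le(\sup\phi)\sum_j|c_j|^2 .$$

So each coordinate of $W_{t+j}$, $W^\varepsilon_{t+j}$ or $\Phi_tW^\varepsilon_{t+j}$ can serve as $U_j$ in Lemma 1, with $\kappa=O(1)$.

Now (9), applied to $\mathbf Z_s$, bounds $b_t$. Since $w_j=O(1/m)$, Lemma 1 applied to each entry of $S_t$ gives $\|S_t\|_p=O((\sum_jw_j^2)^{1/2})=O(m^{-1/2})$.

Finally, fix $t$ and put $D_j=W_{t+j}-\Phi_tW^\varepsilon_{t+j}$. This is the Fourier transform at $\lambda_{t+j}$ of the series $\mathbf Z_s-\Phi_t\varepsilon_s$, whose spectral density $(\Phi(\omega)-\Phi_t)^2$ vanishes at $\lambda_t$. By (9), $\sum_jw_jE|D_j|^2=O(m^2/n^2)$. Moreover,

$$\hat f_t-f_t-\Phi_tS_t\Phi_t=\sum_jw_jW_{t+j}D_j^*+\Big(\sum_jw_j\Phi_tW^\varepsilon_{t+j}D_j^*\Big)^{*}.$$

The left-hand side has mean $b_t$, so $R_t$ is the right-hand side minus its mean. Applying Lemma 1 to each entry of the two sums yields

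$$\|R_t\|_p^2=O\Big(\sum_jw_j^2E|D_j|^2\Big)=O(m/n^2).\qquad\square$$

LEMMA 3. *Assume* (A4), *let $B(\lambda)$ be a Lipschitz family of symmetric operators on $\mathbb H$, and define $\eta$ and $\sigma^2$ by* (4). *Then*

$$\Big(\frac mn\Big)^{1/2}\Big\{\sum_{t=1}^{[n/2]}\langle S_t,B_tS_t\rangle-\frac nm\eta\Big\}$$

*converges in distribution to $N(0,\sigma^2)$.*

PROOF. Put $Q_t=\langle S_t,B_tS_t\rangle$. By Lemma 2 with $p=8$, $\|Q_t\|_4=O(1/m)$. We may therefore restrict $t$ to $m/2<t<(n-m)/2$, since the $O(m)$ omitted terms contribute $O_p(1)$. The remaining terms involve only the i.i.d. variables $X_k$ with $0<k<n/2$, and

$$Q_t=\sum_{j,k}w_{j-t}w_{k-t}\langle X_j,B_tX_k\rangle .$$

Let $\psi_h=\sum_jw_jw_{j+h}$. Riemann approximation gives $m\psi_h=\Psi(h/m)+O(1/m)$ uniformly for $|h|\le m$, while $\psi_h=0$ for $|h|>m$. Hence $m\psi_0=2C_u+O(1/m)$ and $m\sum_h\psi_h^2\to2D_u$. It follows that

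$$E\sum_tQ_t=\psi_0\sum_t\operatorname{Tr}B_t=\psi_0\Big\{\frac n{2\pi}\int_0^\pi\operatorname{Tr}B\,d\lambda+O(m)\Big\}=\frac nm\eta+O(1).$$

The covariance of $\langle X_j,B_tX_k\rangle$ and $\langle X_{j'},B_sX_{k'}\rangle$ vanishes unless $\{j,k\}=\{j',k'\}$. In that case, it equals $\operatorname{Tr}(B_tB_s)$ if $j\ne k$, and it is bounded if $j=k$. Thus

$$\operatorname{Cov}(Q_t,Q_s)=2\psi_{t-s}^2\operatorname{Tr}(B_tB_s)+O(m^{-3}),\qquad |t-s|\le m,$$

and the other covariances vanish. Here $B_s=B_t+O(m/n)$, and only $O(m^2)$ pairs $(t,s)$ are lost at the two ends of the range. Therefore

$$\operatorname{Var}\sum_tQ_t=2\sum_h\psi_h^2\sum_t\operatorname{Tr}(B_t^2)+O(1)=\frac nm\{\sigma^2+o(1)\}.$$

If $\sigma=0$, Chebyshev's inequality finishes the proof.

If $\sigma>0$, choose integers $l\to\infty$ with $l^3=o(n/m)$. Cut the range of $t$ into consecutive blocks of lengths alternately $lm$ and $m$, the last possibly shorter, and sum $Q_t-EQ_t$ over each block. There are $O(n/(lm))$ sums of each kind. Sums of the same kind are independent, because they involve disjoint sets of the $X_k$. By Minkowski's inequality, their $\|\cdot\|_4$ norms are $O(l)$ for long blocks and $O(1)$ for short ones.

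The short blocks thus have total variance $O(n/(lm))=o(n/m)$ and are negligible. The long blocks then have total variance $(n/m)\{\sigma^2+o(1)\}$, and their fourth moments add up to $O(l^3n/m)=o((n/m)^2)$. This is Lyapunov's condition, and the assertion follows. □
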